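\documentclass[10pt]{article}
\usepackage[letterpaper,margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,physics}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NB}{\mathrm{NB}}

\begin{document}

\title{Solving two-stage stochastic programs with fixed recourse\\ by annealing a pool of scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a two-stage stochastic program, one of $N_x$ decisions is made now, and the best of $N_y$ corrections is applied after a random scenario is revealed. Existing quantum algorithms nest a search for the correction inside amplitude estimation. At accuracy $\epsilon$ they cost $\tilde O(\sqrt{N_y}/\epsilon)$ to calculate the expected value function and $\tilde O(\sqrt{N_xN_y}/\epsilon)$ to solve the program. We show that under fixed recourse, where the data of a correction do not depend on the scenario, $O(N_x^{1/4}\sqrt{N_y/\epsilon})$ queries solve the program, and that this is optimal for large $N_y$. Our algorithm keeps a pool of scenarios in superposition, so that one search serves all of them. It anneals the pool along the stationary states of a branching process whose spectrum we compute exactly, so no assumption about an energy gap is needed. For uncertain right-hand sides, the algorithm takes $\tilde O(N_x^{1/4}\sqrt{N_y/\epsilon}+N_x^{3/4}\epsilon^{-3/2})$ gates with quantum random access memory. In particular, it calculates the expected value function with $\tilde O(\sqrt{N_y/\epsilon}+\epsilon^{-3/2})$ gates, for any number of scenarios.
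\end{abstract}

\section{Introduction}\label{sec:intro}

Two-stage stochastic programming models a planner who commits to a decision $x$, observes a random scenario $\xi$, and then chooses a corrective, or recourse, decision $y$~\cite{birge}. We consider a discrete $\xi$ and finite decision sets $X$ and $Y$ of sizes $N_x$ and $N_y$. The program is
\begin{equation}
\min_{x\in X}\; o(x):=f(x)+\phi(x),\qquad \phi(x):=\E_\xi\Big[\min_{y\in Y}q(x,y,\xi)\Big],
\end{equation}
where $\phi$ is the \emph{expected value function}. Violated constraints are charged a fixed penalty in $q$, and costs are scaled so that $F:=f+q$ lies in $[0,1]$. A circuit $V_\xi$ prepares $\sum_\xi\sqrt{\Pr[\xi]}\ket{\xi}$.

To \emph{solve the program to accuracy $\epsilon$} is to output, with probability at least $2/3$, an estimate of $\min o$ within $\epsilon$ and a decision $x$ with $o(x)\le\min o+\epsilon$. Calculating $\phi(x)$ for a given $x$ is the case $N_x=1$. Our bounds depend on $N_x$ and $\epsilon$ through
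\begin{equation}
K:=\sqrt{N_x}/\epsilon .
\end{equation}

Rotello et al.~\cite{rotello} calculate $\phi(x)$ by annealing the $y$ register in every scenario at once and applying amplitude estimation to the result. The annealer is repeated $O(1/\epsilon)$ times. Its running time is taken to be $O(\sqrt{N_y})$ by analogy with unstructured search, and it leaves a bias in the estimate. Later work replaced annealing by amplitude amplification~\cite{rotello2}, treated nested expectations~\cite{blanchet,sun} and games with chance moves~\cite{raat}, and sharpened the outer minimization~\cite{bae}. These methods solve the program rigorously with $\tilde O(K\sqrt{N_y})$ evaluations of $F$.

If $F$ is an unstructured table, that bound cannot be improved. The problem then contains $\mathrm{OR}_{N_x}\circ\mathrm{MAJ}_{\Theta(1/\epsilon)}\circ\mathrm{OR}_{N_y}$, and quantum query complexity multiplies under composition~\cite{reichardt,lmrss}. Many programs, however, have more structure. A standard second stage is
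\begin{equation}\label{eq:rhs}
\min_{y\in Y}\; c(y)\qquad\text{s.t.}\quad T(\xi)x+W(y)=h(\xi),
\end{equation}
in which the scenario only moves the right-hand side. We allow $c$ and $W$ to be nonlinear. One evaluation of $w(y)=(c(y),W(y))$ then determines how $y$ performs in every scenario and for every $x$, and nested algorithms make no use of this.

More generally, we say that a program has \emph{fixed recourse} if
\begin{equation}
F(x,y,\xi)=\Gamma\big(x,y,\xi,w(y)\big),
\end{equation}
where $\Gamma$ is known and $w$ is an oracle with an arbitrary finite range. A \emph{query} is one coherent evaluation of $w$. This work reduces the factor $K$ to $\sqrt K$ for such programs.

Sec.~\ref{sec:overview} states our results. Secs.~\ref{sec:pool} and~\ref{sec:anneal} construct and analyze the algorithm, and Sec.~\ref{sec:impl} implements it for Eq.~\ref{eq:rhs}. Sec.~\ref{sec:lower} proves the lower bound, and Appendix~\ref{app:adv} removes the logarithms from the query count.

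\subsection{Overview of our algorithm}\label{sec:overview}

A \emph{probe} is a triple $(x,\xi,t)$, where $t$ is a cost threshold. The probe is \emph{beaten} if $F(x,y,\xi)<t$ for some $y$, and otherwise it \emph{survives}. A \emph{pooled test} takes a list of probes and decides, coherently and with bounded error, whether any of them is beaten. This is a single feasibility problem over $y$ and an index into the list.

The algorithm grows a superposition of pools of surviving probes. The growth is governed by a parameter $\vartheta$, and it becomes unstable when $\vartheta$ exceeds the smallest survival probability of any $x$. That probability encodes $\min o$, so we anneal $\vartheta$ and test for the instability.

Below, $\tilde O$ hides polylogarithmic factors in $N_x$, $N_y$ and $1/\epsilon$, and polynomial factors in the bit length of the data. Gate counts allow quantum random access to quantum memory (QRAM).

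\begin{theorem}\label{thm:tests}
Every two-stage program can be solved to accuracy $\epsilon$ with $\tilde O(\sqrt K)$ pooled tests, each on $\tilde O(K)$ probes, and $\tilde O(K^{3/2})$ other gates and uses of $V_\xi$ and its inverse.
\end{theorem}

\begin{theorem}\label{thm:gates}
Suppose the second stage has the form of Eq.~\ref{eq:rhs}, with any number of equality rows and a constant number of additional inequality rows. Then the program can be solved with $\tilde O(\sqrt{KN_y}+K^{3/2})$ gates and evaluations of $f,c,W,h,T$ and $V_\xi$.
\end{theorem}

\begin{theorem}\label{thm:query}
Every program with fixed recourse can be solved with $O(\sqrt{KN_y})=O(N_x^{1/4}\sqrt{N_y/\epsilon})$ queries. There are constants $C,\epsilon_0>0$ such that $\Omega(\sqrt{KN_y})$ queries are necessary whenever $\epsilon\le\epsilon_0$ and $N_y\ge CK^2\log(2N_x)$, even for Eq.~\ref{eq:rhs} with one row. For $N_x=1$, the lower bound holds whenever $1/N_y\le\epsilon\le1/4$.
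\end{theorem}

The table compares costs for Eq.~\ref{eq:rhs}, omitting logarithms. The classical row stores $\tilde O(K^2)$ sampled right-hand sides and scans $Y$ once.
\begin{center}
\begin{tabular}{lcc}
\hline
Method & Queries & Time\\
\hline
Classical sampling & $N_y$ & $N_y+K^2$\\
Nested search and amplitude estimation & $K\sqrt{N_y}$ & $K\sqrt{N_y}$\\
This work & $\sqrt{KN_y}$ & $\sqrt{KN_y}+K^{3/2}$\\
\hline
\end{tabular}
\end{center}
At $N_y=K^2$, the nested algorithms have no advantage over the classical row. Our time is always at most the $3/4$ power of the classical one, up to logarithms.

The closest earlier result is the gapped group testing algorithm of Ambainis, Belovs, Regev and de Wolf~\cite{abrw}, which builds on~\cite{belovsjunta}. It distinguishes $k$ from $k+d$ defective items with $O(\sqrt{k/d})$ group tests, for $d\le k$. Applied to probes, it already gives our test and query counts for $N_x=1$. Inside minimum finding, it would give $\tilde O(\sqrt{N_xN_y/\epsilon})$ queries. Its circuit has one qubit per item, which here means one for every possible probe, or about $\epsilon^{-2}$ after subsampling. We go beyond it in three ways: the exponent of $N_x$ falls from $1/2$ to $1/4$, pools of $\tilde O(1/\epsilon)$ probes suffice for $\phi(x)$, and the joint dependence on all three parameters is shown to be optimal.

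When each $w(y)$ is a single bit, a query bound of the form $\tilde O(\sqrt{KN_y})$ is given by the shared-input theorem of Bun, Kothari and Thaler~\cite{bktshared}. That theorem does not cover larger alphabets such as those in Eq.~\ref{eq:rhs}. The idea of storing partial certificates for a random subset of candidates goes back to quantum algorithms for $k$-distinctness~\cite{belovsk}.

\section{Searching for recourse over a pool of scenarios}\label{sec:pool}

In this section we reduce the program to a threshold problem. We then define two projectors on a register of probes and compute the angles between them.

\subsection{From costs to survival probabilities}\label{sec:reduce}

Let $J=\lceil2/\epsilon\rceil$, and draw $t$ uniformly from $\{i/J:-J<i\le3J\}$. Write $\mu$ for the distribution of $(\xi,t)$, and $u_x$ for the probability that $(x,\xi,t)$ survives. For given $x$ and $\xi$, exactly $J+\lfloor J\min_yF\rfloor$ of the $4J$ thresholds survive. Therefore
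\begin{equation}
\tfrac14\le u_x\le\tfrac12,\qquad 0\le o(x)-(4u_x-1)\le\epsilon/2 .
\end{equation}
It is enough to estimate $u^*=\min_xu_x$ within $\epsilon/8$ and to find an $x$ with $u_x\le u^*+\epsilon/8$.

The \emph{threshold problem} has parameters $\theta\in[1/4,1/2]$ and $0<\eta\le1/16$. It asks us to distinguish the \emph{high} case, $u^*\ge\theta+\eta$, from the \emph{low} case, $u^*\le\theta-\eta$.

\begin{lemma}\label{lem:reduce}
Let $a>0$ be a constant. If the threshold problem can be decided with error $1/3$ at cost $O((\sqrt{N_x}/\eta)^a)$, then the program can be solved at cost $O(K^a)$.
\end{lemma}

\begin{proof}
Keep an interval of length $\ell$ containing $u^*$, and run the test at its midpoint with $\eta=\ell/4$. Either answer excludes a quarter of the interval. Repeat the $i$th round from the end $O(i+\log(1/\delta))$ times and take the majority. The costs decrease geometrically in $i$. Hence accuracy $\eta'$ and failure probability $\delta\le 1/3$ cost $O((\sqrt{N_x}/\eta')^a\log(1/\delta))$.

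To find $x$, repeatedly split the candidates into halves and keep the half with the smaller estimated minimum. At level $i\geq1$, use accuracy $\epsilon2^{-i/4}/100$ and failure probability $2^{-i}/100$. The total loss is at most $\sum_i2\epsilon2^{-i/4}/100<\epsilon/8$. Level $i$ has $O(N_x2^{-i})$ candidates and costs $O(K^a\,i\,2^{-ai/4})$, which sums to $O(K^a)$.
\end{proof}

\subsection{Two projectors on the pool}\label{sec:proj}

Fix $1\le s\le\sqrt{N_x}$, which we will eventually set to $\sqrt{N_x}$, and define
\begin{equation}
p=\frac{s}{N_x},\qquad \delta=\frac{p\eta}{1000},\qquad m=\Big\lceil\frac{2(s+\ln(1/\delta))}{\eta}\Big\rceil,\qquad M=7m .
\end{equation}
The pool register has $M$ slots. A slot is either blank or holds a probe, whose $x$ we call its \emph{label}. For a vector $j\in\mathbb N^X$ of label counts, write $|j|=\sum_xj_x$.

The state $\ket\mu=\sum_{\xi,t}\sqrt{\mu(\xi,t)}\ket{\xi,t}$ is prepared with one use of $V_\xi$. For each $x$, split it into normalized surviving and beaten parts,
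\begin{equation}
\ket\mu=\sqrt{u_x}\ket{g_x}+\sqrt{1-u_x}\ket{b_x}.
\end{equation}
With $\ket{\mu_x^\perp}=\sqrt{1-u_x}\ket{g_x}-\sqrt{u_x}\ket{b_x}$, we also have
\begin{equation}\label{eq:g}
\ket{g_x}=\sqrt{u_x}\ket\mu+\sqrt{1-u_x}\ket{\mu_x^\perp}.
\end{equation}
Let $\mathcal S$ be the space of permutation-symmetric states in which each slot lies in the span of the blank state and the states $\ket{x,g_x},\ket{x,b_x}$. Both projectors below preserve $\mathcal S$.

The first projector, $\Pi$, keeps the pools that have at most $m$ probes, none of them beaten. A reflection about $\Pi$ uses a pooled test. Within $\mathcal S$, the range of $\Pi$ is
\[
\mathcal K=\mathrm{span}\{\ket{g^j}:|j|\le m\},
\]
where $\ket{g^j}$ is the normalized symmetric state with $j_x$ copies of $\ket{x,g_x}$ and all other slots blank.

The second projector does not depend on the costs. Write $(a)_\ell=a(a+1)\cdots(a+\ell-1)$, and let $\NB(a,z)$ be the negative binomial distribution,
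\begin{equation}\label{eq:nb}
\Pr[\ell]=\frac{(a)_\ell}{\ell!}z^\ell(1-z)^a,\qquad \E[v^\ell]=\Big(\frac{1-z}{1-zv}\Big)^a\quad(0\le zv<1).
\end{equation}
For $0\le\vartheta\le1/2$ and integers $k\le j$, let $\beta(j|k)$ be the probability of $j-k$ under $\NB(p+k,\vartheta)$. For count vectors, set
\[
\boldsymbol\beta(j|k)=\prod_x\beta(j_x|k_x),\qquad Z_k=\sum_{|j|\le M}\boldsymbol\beta(j|k).
\]

Call a non-blank slot \emph{fresh} if its $(\xi,t)$ register is in the state $\ket\mu$, and \emph{old} if that register is orthogonal to $\ket\mu$. The projector $\Lambda_\vartheta$ leaves the old slots untouched. If their label counts are $k$, it projects the remaining slots onto
\begin{equation}
\ket{\chi_k}=\sum_{|j|\le M}\sqrt{\boldsymbol\beta(j|k)/Z_k}\;\ket{\text{symmetric state with fresh label counts }j-k}.
\end{equation}

A reflection about $\Lambda_\vartheta$ takes $\tilde O(M)$ gates and uses of $V_\xi$. Undoing the preparation of $\ket\mu$ in each non-blank slot reveals whether it is fresh or old. It therefore suffices to prepare $\ket{\chi_k}$ from blank slots, given the old ones. Its squared amplitudes are the probabilities of the following process.
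\begin{enumerate}
\item Draw $\ell$ from $\NB(s+|k|,\vartheta)$, conditioned on $\ell\le M-|k|$.
\item Visit the available slots in order. Fill each with probability equal to the number still to be filled, out of $\ell$, divided by the number still to be visited.
\item Give each filled slot the label $x$ with probability proportional to $p+n_x$, where $n_x$ counts the old and previously filled slots with that label.
\end{enumerate}
This process is symmetric in the slots. It produces fresh counts $(\ell_x)$ with probability proportional to $\prod_x(p+k_x)_{\ell_x}\vartheta^{\ell_x}/\ell_x!$, as required.

Each random choice becomes a controlled rotation. The weights in step~1 satisfy a one-term recurrence. A label in step~3 is drawn bit by bit from a binary tree of counters in QRAM. Afterwards, $\ell$ and the counters are functions of the slots and can be erased. Floating-point arithmetic with logarithmically many bits gives any inverse polynomial accuracy.

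\subsection{The angles between the projectors}\label{sec:spectrum}

Consider one label, with survival probability $u$. By Eq.~\ref{eq:g}, a state of $j$ surviving probes contains $k$ old ones with amplitude $\sqrt{\alpha(k|j)}$, where
\[
\alpha(k|j)=\binom jk(1-u)^ku^{j-k}.
\]
Define the infinite matrix $B_{kj}=\sqrt{\alpha(k|j)\beta(j|k)}$ for $k\le j$, with zero entries otherwise. Let $\mathbf B=\bigotimes_xB_x$, where $B_x$ has $u=u_x$. Expanding $\ket{g^j}$ in fresh and old slots shows that the restriction $A_\vartheta$ of $\Pi\Lambda_\vartheta\Pi$ to $\mathcal K$ has entries
\begin{equation}\label{eq:A}
\bra{g^j}A_\vartheta\ket{g^{j'}}=\sum_{|k|\le m}\mathbf B_{kj}\mathbf B_{kj'}/Z_k .
\end{equation}

The matrix $B$ describes a branching process with immigration, which thins a population with $\alpha$ and regrows it with $\beta$. We diagonalize it by the polynomial method for Gibbs samplers~\cite{dks}.

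\begin{lemma}\label{lem:spec}
Let $\rho=(1-u)/(1-\vartheta)$. Then $\|B\|\le1$, and the following hold.
\begin{enumerate}
\item[(a)] If $u>\vartheta$, then $B^TB$ has a complete set of eigenvectors, with simple eigenvalues $1,\rho,\rho^2,\dots$. The entries of the first are the square roots of the probabilities of $\NB(p,\vartheta/u)$.
\item[(b)] If $u<\vartheta$, then $\|B\|^2\le\rho^{-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $B$ are the inner products between two orthonormal families, $\sum_k\sqrt{\alpha(k|j)}\,e_{j,k}$ and $\sum_j\sqrt{\beta(j|k)}\,e_{j,k}$. Hence $\|B\|\le1$. For $\vartheta=0$, $B$ is diagonal and (a) is immediate, so assume $\vartheta>0$. Define
\[
\pi_j=\frac{(p)_j}{j!}\Big(\frac\vartheta u\Big)^j,\qquad
\pi'_k=(1-\vartheta)^{-p}\frac{(p)_k}{k!}\Big(\frac{\vartheta\rho}{u}\Big)^k .
\]
Substitution gives $\pi_j\alpha(k|j)=\pi'_k\beta(j|k)$. It follows that
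\[
(B^TB)_{jj'}=\sqrt{\pi_j/\pi_{j'}}\,P(j,j'),\qquad P(j,j')=\sum_k\alpha(k|j)\beta(j'|k).
\]
Thus $B^TB$ is unitarily equivalent to the Markov operator $P$ on $\ell^2(\pi)$.

For (a), use the factorial moments
\[
\sum_k\alpha(k|j)\binom kr=(1-u)^r\binom jr,\qquad
\sum_{j'}\beta(j'|k)\,(p+j')_r=\frac{(p+k)_r}{(1-\vartheta)^r}.
\]
They show that $P$ preserves the polynomials of degree $r$ and multiplies the leading coefficient by $\rho^r$. Since $P$ is self-adjoint, the orthogonal polynomials of $\pi$ are eigenvectors with these eigenvalues. They are complete because $\pi$ has an exponential tail. The constant polynomial gives the stated first eigenvector.

For (b), put $z=u/\vartheta$. By Eq.~\ref{eq:nb}, $\sum_{j'}\beta(j'|k)z^{j'}=\rho^{-p}(z/\rho)^k$. Also,
\[
\sum_k\alpha(k|j)(z/\rho)^k=\big(u+(1-\vartheta)z\big)^j=z^j.
\]
The nonnegative symmetric matrix $B^TB$ therefore multiplies the positive sequence $\sqrt{\pi_j}\,z^j$ by $\rho^{-p}$. The Schur test gives $\|B^TB\|\le\rho^{-p}$.
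\end{proof}

The two parts of the lemma explain the speedup. In the high case, the gap of $\mathbf B^T\mathbf B$ is the smallest gap of any factor, so it does not shrink with $N_x$. In the low case, a single unstable label lowers the norm of the whole product.

\section{Calculating the expected value function by annealing}\label{sec:anneal}

We now transfer Lemma~\ref{lem:spec} to the finite register and use it to decide the threshold problem.

\subsection{The spectrum of the finite pool}

In the high case, let $\Psi_\vartheta$ denote the top eigenvector of $\mathbf B^T\mathbf B$, with nonnegative entries. We identify $\ket{g^j}$ with the $j$th coordinate vector.

\begin{lemma}\label{lem:finite}
In the low case, $\|A_\theta\|\le1-p\eta/2$. In the high case, for every $\vartheta\le\theta$, the top eigenvalue of $A_\vartheta$ is at least $1-p\eta/4$ and all others are at most $1-\eta/2$. Its top eigenvector $\Phi_\vartheta$ can be chosen within distance $0.1$ of $\Psi_\vartheta$.
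\end{lemma}

\begin{proof}
Under $\boldsymbol\beta$, the number $|j|-|k|$ has distribution $\NB(s+|k|,\vartheta)$. For $|k|\le m$ we have $s+|k|\le2m$. Eq.~\ref{eq:nb} with $v=3/2$ and Markov's inequality give
\[
1-Z_k\le4^m(2/3)^{6m}\le e^{-m}\le\delta .
\]
Let $H$ be the principal submatrix of $\mathbf B^T\mathbf B$ on $|j|\le m$. Eq.~\ref{eq:A} now implies
\begin{equation}\label{eq:sandwich}
H\preceq A_\vartheta\preceq H+2\delta I .
\end{equation}

In the low case, take $\vartheta=\theta$. Some label has $1/\rho\le1-\eta$, so $\|H\|\le(1-\eta)^p\le1-p\eta$. This proves the first claim.

In the high case, every label has $\rho\le1-\eta$. By the min-max principle and Eq.~\ref{eq:sandwich}, the second eigenvalue of $A_\vartheta$ is at most $1-\eta+2\delta\le1-\eta/2$.

Under $|\Psi_\vartheta|^2$, the counts $j_x$ are independent with distributions $\NB(p,z_x)$, where $z_x=\vartheta/u_x\le1-2\eta$. Eq.~\ref{eq:nb} gives $\E[(1+\eta)^{j_x}]\le2^p$. Hence
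\[
\Pr[\,|j|>m\,]\le2^s(1+\eta)^{-m}\le\delta .
\]
Write $\Psi_\vartheta=\Psi'+e$, where $\Psi'$ is the part with $|j|\le m$ and $\|e\|^2\le\delta$. Since $I-\mathbf B^T\mathbf B$ annihilates $\Psi_\vartheta$,
\[
\langle\Psi',(I-A_\vartheta)\Psi'\rangle\le\langle\Psi',(I-H)\Psi'\rangle=\langle e,(I-\mathbf B^T\mathbf B)e\rangle\le\delta .
\]
The top eigenvalue is therefore at least $1-2\delta\geq 1-p\eta/4$. Because $A_\vartheta\preceq I$, the part of $\Psi'$ orthogonal to $\Phi_\vartheta$ has squared norm at most $2\delta/\eta\le0.002$. Thus $|\langle\Phi_\vartheta,\Psi_\vartheta\rangle|^2\ge0.997$, which gives the last claim.
\end{proof}

\subsection{The annealing schedule}

We follow the method of slowly varying Markov chains~\cite{wa}, which uses two standard tools.

The first is phase estimation on a product of reflections~\cite{szegedy}. An eigenvector of $A_\vartheta$ with eigenvalue $\cos^2\varphi$ is a combination of eigenvectors of $(2\Lambda_\vartheta-I)(2\Pi-I)$ with phases $\pm2\varphi$. Hence $O(\gamma^{-1/2}\log(1/\delta'))$ reflections distinguish eigenvalues at least $1-\gamma$ from eigenvalues at most $1-2\gamma$, with error $\delta'$. In the high case, taking $\gamma=\eta/4$ and uncomputing lets us apply any chosen phase to $\Phi_\vartheta$ alone within $\mathcal K$. This costs $\tilde O(\eta^{-1/2})$ reflections.

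The second is fixed-point amplitude amplification~\cite{ylc}. If two states have overlap bounded below by a constant, then $O(\log(1/\delta'))$ selective phases about them carry one to the other, up to a global phase and error $\delta'$.

It remains to choose a short schedule with constant overlaps. Set
\[
\vartheta(r)=(\theta+\eta)\tanh^2r .
\]
This runs from $0$ to $\theta$ as $r$ runs from $0$ to some $r_{\max}=O(\log(1/\eta))$. In the high case, define $r_x$ by $\tanh^2r_x=\vartheta(r)/u_x$. Then $\tanh r_x=a_x\tanh r$ for a constant $a_x\le1$, and so
\[
0\le\frac{dr_x}{dr}=\frac{a_x(1-\tanh^2r)}{1-a_x^2\tanh^2r}\le1 .
\]
Summing the negative binomial series gives the overlap of two points on the schedule:
\begin{equation}
\langle\Psi_{\vartheta(r)},\Psi_{\vartheta(r')}\rangle=\prod_x\cosh(r_x-r'_x)^{-p}\ge e^{-s(r-r')^2/2}.
\end{equation}
We take $\lceil\sqrt s\,r_{\max}\rceil$ equal steps in $r$. By Lemma~\ref{lem:finite}, consecutive states $\Phi_\vartheta$ have overlap at least $e^{-1/2}-0.2>0.4$.

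The algorithm for the threshold problem is as follows.
\begin{enumerate}
\item Start with all slots blank. This is the state $\Phi_0$.
\item Apply fixed-point amplification along the schedule, from $\vartheta=0$ to $\vartheta=\theta$.
\item Measure $\Pi$, and answer ``low'' if the state is rejected.
\item Run the eigenvalue test for $A_\theta$ with $\gamma=p\eta/4$ and new ancillas. Answer ``high'' if it reports an eigenvalue at least $1-\gamma$, and ``low'' otherwise.
\end{enumerate}

In the high case, step~2 prepares $\Phi_\theta$, which passes steps~3 and~4. In the low case, we need no control over the outcome of step~2. Both reflections preserve $\mathcal S$, so any state that passes step~3 is supported on $\mathcal K$. All eigenvalues there are at most $1-2\gamma$, and step~4 answers ``low''.

\subsection{Time to solve with given accuracy}

Step~2 uses $\tilde O(\sqrt{s/\eta})$ reflections, and step~4 uses $\tilde O(\sqrt{N_x/(s\eta)})$. We run each subroutine, including the pooled test, with a sufficiently small inverse polynomial error. This costs only logarithmic factors and keeps the total error below $1/3$.

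The choice $s=\sqrt{N_x}$ balances the two steps at $\tilde O(N_x^{1/4}\eta^{-1/2})$ reflections. Each takes $\tilde O(M)=\tilde O(\sqrt{N_x}/\eta)$ gates in addition to its pooled tests. Lemma~\ref{lem:reduce} then proves Theorem~\ref{thm:tests}. A smaller $s$ trades more tests for smaller pools.

\section{Implementation for uncertain right-hand sides}\label{sec:impl}

We now prove Theorem~\ref{thm:gates}. In Eq.~\ref{eq:rhs}, let an infeasible choice cost a known penalty $\bar q\ge\max_yc(y)$. Assign to each probe the \emph{key} $h(\xi)-T(\xi)x$ and the \emph{budget} $t-f(x)$. A probe with budget above $\bar q$ is always beaten. Any other probe is beaten exactly when some $y$ has $W(y)$ equal to its key and $c(y)$ below its budget.

To test a pool, first check for a budget above $\bar q$. Then sort a copy of the pool by key and budget, using $\tilde O(M)$ reversible operations. Given $y$, one evaluation of $w(y)$ and a binary search decide whether $y$ beats any probe. Grover search over $Y$ completes the test, after which the work registers are uncomputed. The cost is $\tilde O(\sqrt{N_y}+M)$.

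With $r$ inequality rows, the lookup becomes an orthogonal range query in $r+2$ dimensions: one for the equality key, one for the budget, and one for each inequality. For constant $r$, a range tree is built in time $\tilde O(M)$ and answers each query in polylogarithmic time~\cite{bentley}. Keeping its computation history makes it reversible with the same bounds. Multiplying by the $\tilde O(\sqrt K)$ tests of Theorem~\ref{thm:tests} proves Theorem~\ref{thm:gates}.

The same search works for any program with fixed recourse, since one value $w(y)$ determines whether $y$ beats any probe in the pool. This gives the upper bound of Theorem~\ref{thm:query} up to logarithms. For a program with no structure at all, we can search over pairs of a decision and a slot. That uses $\tilde O(\sqrt K\sqrt{KN_y})$ evaluations of $F$, which recovers the count of the nested algorithms.

\section{A matching lower bound}\label{sec:lower}

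In this section we prove the lower bounds of Theorem~\ref{thm:query}. All instances have $f=c=0$, penalty $1$, and one equality row.

For $N_x=1$, let $\xi$ be uniform on $\{1,\dots,k\}$ with $k=\lfloor1/(4\epsilon)\rfloor$, and use the constraint $W(y)=\xi$. Split $Y$ into $k$ nearly equal blocks, and let $W(y)$ be either $0$ or the number of the block containing $y$. An estimate of $\phi$ within $\epsilon$ determines how many blocks contain a nonzero value. It therefore computes a parity of $k$ ORs, which takes $\Omega(k\sqrt{N_y/k})=\Omega(\sqrt{N_y/\epsilon})$ queries~\cite{reichardt}.

For general $N_x$, we adapt the argument of Bun, Kothari and Thaler for surjectivity~\cite{bktpoly}, with a variant of \v Spalek's dual polynomial~\cite{spalek}. We use one external bound. Any polynomial that approximates $\mathrm{OR}_{n}\circ\mathrm{MAJ}_k$ within $1/3$ on all Boolean inputs has degree $\Omega(k\sqrt n)$. This follows from~\cite[Theorem~1]{bbgk} and~\cite{paturi}.

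\subsection{Two distributions with equal moments}

For an integer $d\ge2$, let $S=\{0,2,3\}\cup\{i^2:1\le i\le d\}$. The weights
\[
v(\lambda)=\prod_{\lambda'\in S\setminus\{\lambda\}}(\lambda-\lambda')^{-1}
\]
define a divided difference, so they annihilate every polynomial of degree at most $d+1$. Direct calculation gives
\[
\Big|\frac{v(i^2)}{v(0)}\Big|=\frac{12}{|i^2-2|\,|i^2-3|}\cdot\frac{(d!)^2}{(d-i)!\,(d+i)!},\qquad
\frac{(d!)^2}{(d-i)!\,(d+i)!}=\prod_{l=1}^i\Big(1-\frac i{d+l}\Big)\le e^{-i^2/2d}.
\]
For $\lambda\in\{2,3\}$, the ratio $|v(\lambda)/v(0)|$ equals $(6/\lambda)\prod_{i\le d}i^2/|i^2-\lambda|$, which is bounded independently of $d$. Thus $|v(\lambda)/v(0)|=O(\lambda^{-2}e^{-\lambda/2d})$ for all nonzero $\lambda\in S$.

Normalize the positive and negative parts of $v/v(0)$ to probability distributions $\nu_0$ and $\nu_1$. Their moments agree up to order $d$. For absolute constants $c_0,C_1>0$, they satisfy
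\begin{equation}\label{eq:priors}
\nu_0(0)\ge c_0,\qquad\nu_1(0)=0,\qquad \E_{\nu_b}[e^{\lambda/2d}]\le1+C_1/d\quad(b=0,1).
\end{equation}
The last bound follows from $e^z-1\le ze^z$ and $\sum_{\lambda\in S\setminus\{0\}}1/\lambda=O(1)$.

\subsection{From an algorithm to a polynomial}

Let $k$ be the largest odd integer at most $c_0/(16\epsilon)$, and set
\[
a=\ln\frac2{c_0},\quad L=\Big\lceil\frac{\ln(400N_x)}{2k\epsilon^2}\Big\rceil,\quad R=N_xkL,\quad D=k\sqrt{N_x},\quad d=\Big\lfloor\sqrt{\frac{N_y}{aD}}\Big\rfloor,\quad \Theta_0=\frac{N_y}{2ad}.
\]
Then $D=\Theta(K)$ and $R=O(K^2\log(2N_x))$. For a large enough constant $C$ in the theorem, we have $d\ge2$, $N_y\ge8aC_1R$ and $\Theta_0\ge24$.

Take $X=\{1,\dots,N_x\}$, let $\xi$ be uniform on $\{1,\dots,kL\}$, and use the constraint $W(y)=\xi+kL(x-1)$. The oracle $W$ takes values in $\{0,\dots,R\}$. The objective $o(x)$ is the fraction of the $x$th block of $kL$ values that $W$ misses.

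Suppose an algorithm estimates $\min o$ within $\epsilon$ using $Q$ queries. By repetition, we may assume its error probability is at most $0.1$. If $Q>\Theta_0/8$, then $Q=\Omega(\sqrt{DN_y})$ and we are done. Assume from now on that $Q\le\Theta_0/8$.

For $\lambda\in\mathbb R_{\ge0}^R$, put $\sigma=a\sum_r\lambda_r/N_y$. When $\sigma\le1$, draw the values $W(y)$ independently, equal to $r$ with probability $a\lambda_r/N_y$ and to $0$ otherwise. The probability that the estimate is below a threshold $\tau$, chosen later, is a polynomial $P(\lambda)$ of degree at most $2Q$~\cite{beals}. It lies in $[0,1]$ when $\sigma\le1$. For $\sigma>1$, Chebyshev's extremal inequality along the ray through $\lambda$ gives
\[
|P(\lambda)|\le(4\sigma)^{2Q}\le e^{4Q\sigma}\le e^{\Theta_0\sigma/2}.
\]

Given bits $z\in\{0,1\}^{N_x\times k}$, assign $L$ values of block $x$ to each bit $z_{x,i}$. Draw their $\lambda_r$ independently from $\nu_{z_{x,i}}$, and define $\bar P(z)=\E[P(\lambda)]$. The expectation of a monomial depends on a bit only if one of that bit's variables has exponent above $d$. Hence
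\begin{equation}\label{eq:deg}
\deg\bar P\le2Q/d .
\end{equation}
The event $\sigma>1$ contributes little. Since $\Theta_0\sigma=\sum_r\lambda_r/2d$, Eq.~\ref{eq:priors} gives
\begin{equation}\label{eq:tail}
\E\big[(1+|P|)\mathbf 1_{\sigma>1}\big]\le2e^{-\Theta_0/2}\,\E[e^{\Theta_0\sigma}]\le2e^{-\Theta_0/2+C_1R/d}\le2e^{-\Theta_0/4}<0.01 .
\end{equation}

When $\sigma\le1$, value $r$ is missed with probability $(1-a\lambda_r/N_y)^{N_y}$. This expression lies in $[0,1]$ throughout $S$, because $ad^2\le N_y$. Let $e_b$ be its mean under $\nu_b$. Then $e_0\ge c_0$ and $e_1\le e^{-a}=c_0/2$. Define
\[
\bar o(x)=e_0-(e_0-e_1)\frac{|z_x|}k,\qquad\tau=\frac{e_0+e_1}2,
\]
where $|z_x|$ is the number of ones in row $x$. If some row has a majority of ones, then $\min\bar o\le\tau-4\epsilon$. Otherwise $\min\bar o\ge\tau+4\epsilon$.

We apply Hoeffding's inequality twice in each block. The first application is to the independent $\lambda_r$. The second, given $\lambda$ with $\sigma\le1$, is to the indicators of missed values, which are negatively associated~\cite{dr}. The probability that $\sigma\le1$ and $|o(x)-\bar o(x)|>2\epsilon$ for some $x$ is at most $4N_xe^{-2kL\epsilon^2}\le0.01$.

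Together with Eq.~\ref{eq:tail}, this shows that $\bar P$ approximates $\mathrm{OR}_{N_x}\circ\mathrm{MAJ}_k$ within $0.12$. Eq.~\ref{eq:deg} then gives $Q=\Omega(dD)=\Omega(\sqrt{KN_y})$, as claimed.

\section{Discussion and Conclusion}

Fixed recourse lowers the query complexity of two-stage stochastic programming from $\Theta(\sqrt{N_xN_y}/\epsilon)$ to $\Theta(N_x^{1/4}\sqrt{N_y/\epsilon})$, once $N_y$ is large enough for Theorem~\ref{thm:query} to apply. For uncertain right-hand sides, an explicit circuit attains this bound up to logarithms whenever $N_y\ge K^2$. The only annealing is over the pool, where the gap is known, and the estimate has no uncontrolled bias.

The result has limits. The gate bounds assume fault tolerance and QRAM, and we have not simulated the circuits. The gate speedup also needs a fast way to compare one recourse decision with a whole pool. We have no general method for this when the scenario changes many cost coefficients, as it does in the unit commitment example of~\cite{rotello}. The lower bound treats $W$ as a black box and does not exclude faster algorithms for linear $W$.

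Two questions remain open here. One is whether the additive $K^{3/2}$ term can be reduced. The other is the exact query complexity when $N_x$ is large compared with $N_y$.

\appendix

\section{Removing the logarithms from the query bound}\label{app:adv}

In this appendix we decide the threshold problem with $O(N_x^{1/4}\sqrt{N_y/\eta})$ queries. By Lemma~\ref{lem:reduce}, this completes Theorem~\ref{thm:query}. The integral representation below is in the spirit of~\cite{belovsjunta,abrw}.

For a matrix $A$ indexed by pairs of oracles, consider representations
\[
A(w,w')=\sum_{y:\,w(y)\ne w'(y)}\langle a_{w,y},b_{w',y}\rangle .
\]
Let $\|A\|_*$ be the infimum of $\big(\max_w\sum_y\|a_{w,y}\|^2\cdot\max_{w'}\sum_y\|b_{w',y}\|^2\big)^{1/2}$ over them. This is a norm, and it is invariant under conjugate transposition. By the adversary theorem~\cite{reichardt,lmrss}, the threshold problem takes $O(\|\mathbf 1\|_*)$ queries, where $\mathbf 1$ is the all-ones matrix on pairs with $w$ low and $w'$ high. There are finitely many oracles, so any Hilbert space may be used for the vectors.

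Let $D_x(w,w')$ be the $\mu$-probability that a probe with label $x$ is beaten under $w$ and survives under $w'$. Then
\[
D_x(w,w')-D_x(w',w)=u_x(w')-u_x(w).
\]
Take $\lambda\in\mathbb C^X$, with each $\lambda_x$ either zero or of positive real part $r_x$, and define
\[
E_\lambda(w,w')=\exp\Big(-\sum_x\big[\lambda_xD_x(w,w')+\bar\lambda_xD_x(w',w)\big]\Big).
\]
Sums with $r_x$ in a denominator run over the labels with $\lambda_x\ne0$.

\begin{lemma}\label{lem:fock}
Let $\kappa_x(w)$ be complex coefficients that vanish when $\lambda_x=0$. Then the matrix $\sum_x\kappa_x(w)D_x(w,w')E_\lambda(w,w')$ has a representation with
\[
\sum_y\|a_{w,y}\|^2\le\sum_x\frac{|\kappa_x(w)|^2}{2r_x},\qquad\sum_y\|b_{w',y}\|^2=N_y .
\]
\end{lemma}

\begin{proof}
Work in the bosonic Fock space over $\bigoplus_xL^2(\mu)$. Let $v_w$ equal $\sqrt{2r_x}$ on the surviving probes with label $x$, and zero on beaten probes. Let $\psi_w$ be the normalized coherent state of $v_w$, multiplied by $\exp(-i\sum_x u_x(w)\operatorname{Im}\lambda_x)$. Coherent states of real vectors $v,v'$ have overlap $e^{-\|v-v'\|^2/2}$, so $\langle\psi_w,\psi_{w'}\rangle=E_\lambda(w,w')$.

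Order $Y$. Let $z_{w,y}$ equal $\overline{\kappa_x(w)}/\sqrt{2r_x}$ on the probes with label $x$ for which $y$ is the first decision that beats them under $w$. Let it be zero elsewhere and on labels with $\lambda_x=0$. With $\hat a^\dagger$ the creation operator, set
\[
a_{w,y}=\hat a^\dagger(z_{w,y})\psi_w,\qquad b_{w',y}=\psi_{w'}.
\]
Coherent states are eigenvectors of the annihilation operators, so
\[
\langle a_{w,y},b_{w',y}\rangle=\langle z_{w,y},v_{w'}\rangle E_\lambda(w,w').
\]
This vanishes if $w(y)=w'(y)$, since $y$ then beats the same probes under both oracles. Summing over $y$ gives the required matrix. Finally, $z_{w,y}\perp v_w$ implies $\|a_{w,y}\|=\|z_{w,y}\|$, and the $z_{w,y}$ have disjoint supports. This gives the norm bound.
\end{proof}

We will choose $\lambda$ at random and bound the two terms of $\mathbf 1=(\mathbf 1-\E E_\lambda)+\E E_\lambda$. For the first term, write
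\[
1-E_\lambda(w,w')=\int_0^1\sum_x\big[\lambda_xD_x(w,w')+\bar\lambda_xD_x(w',w)\big]E_{t\lambda}(w,w')\,dt .
\]
Apply Lemma~\ref{lem:fock} to the first summand, and take the conjugate transpose for the second. Integrating $t^{-1/2}$ gives
\begin{equation}\label{eq:prep}
\|\mathbf 1-E_\lambda\|_*\le\Big(8N_y\sum_x|\lambda_x|^2/r_x\Big)^{1/2}.
\end{equation}

Define a random \emph{mark} $\zeta=r(1+i\tau)$, where $r>0$ and $\tau\in\mathbb R$ are independent with densities $\sqrt{\eta/(\pi r)}\,e^{-\eta r}$ and $(2/\pi)(1+\tau^2)^{-2}$. Put
\[
\kappa(\zeta)=2\sqrt{\pi r/\eta}\,(1-i\tau)e^{i\eta r\tau}.
\]
Since $\E r=1/(2\eta)$ and $\E\tau^2=1$,
\begin{equation}\label{eq:moments}
\E\big[|\zeta|^2/r\big]=1/\eta,\qquad\E\big[|\kappa(\zeta)|^2/2r\big]=4\pi/\eta .
\end{equation}
The characteristic function of $\tau$ is $(1+|v|)e^{-|v|}$. Adding its derivative shows that $\E[(1-i\tau)e^{-i\tau v}]=e^{-v}$ for $v\ge0$. Whenever $D_-\ge0$ and $D_+-D_-\ge\eta$, we may take $v=r(D_+-D_--\eta)$ to obtain
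\begin{equation}\label{eq:one}
\E\big[\kappa(\zeta)D_+e^{-\zeta D_+-\bar\zeta D_-}\big]=\int_0^\infty2D_+e^{-2rD_+}\,dr=1 .
\end{equation}

Give each label an independent Poisson number of independent marks, with mean $p=N_x^{-1/2}$, and let $\lambda_x$ be their sum. By Cauchy--Schwarz, $|\sum\zeta|^2/\sum r\le\sum|\zeta|^2/r$. Eqs.~\ref{eq:prep} and~\ref{eq:moments} and Jensen's inequality then give
\[
\|\mathbf 1-\E E_\lambda\|_*\le\sqrt{8pN_xN_y/\eta}.
\]

For the second term, choose for each low oracle $w$ a label $x_w$ with $u_{x_w}(w)\le\theta-\eta$. Let $\kappa_{x_w}(w)$ be $p^{-1}\sum\kappa(\zeta)$, summed over the marks of $x_w$, and set the other coefficients to zero. For every high $w'$, the numbers $D_+=D_{x_w}(w,w')$ and $D_-=D_{x_w}(w',w)$ differ by at least $\eta$.

A Poisson variable $n$ of mean $p$ satisfies $\E[nz^{n-1}]=p\,\E[z^n]$. This identity and Eq.~\ref{eq:one} yield
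\[
\E\big[\kappa_{x_w}(w)D_+E_\lambda(w,w')\big]
=\E\big[\kappa(\zeta)D_+e^{-\zeta D_+-\bar\zeta D_-}\big]\;\E E_\lambda(w,w')
=\E E_\lambda(w,w').
\]
Now take the direct integral, over the marks, of the vectors from Lemma~\ref{lem:fock}. By Cauchy--Schwarz and Eq.~\ref{eq:moments}, their total squared norms are at most $4\pi/(p\eta)$ for $w$ and $N_y$ for $w'$. Adding the two terms gives
\[
\|\mathbf 1\|_*\le\sqrt{8pN_xN_y/\eta}+\sqrt{4\pi N_y/(p\eta)}\le7N_x^{1/4}\sqrt{N_y/\eta}.
\]

\end{document}
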